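\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Circular maximal operators over Cantor sets]{Tournaments and the Endpoint Problem for Circular Maximal Operators Associated to Cantor Sets of Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $4/3<p<2$ we exhibit a Cantor set $E\subset[1,2]$ that can be covered by $O(\delta^{1-p})$ intervals of length $\delta$, and whose circular maximal operator $M_E$ is not of weak type $(p,p)$ on $\mathbb{R}^2$. This answers in the negative an endpoint question left open by Seeger, Tao, and Wright. The proof rests on a stable tiling that resembles the tournaments that Hagelstein, Radillo-Murguia, and Stokolos found in their study of sticky maps and Bernoulli percolation.
\end{abstract}

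\maketitle

\section{Introduction}

This paper concerns the behavior, at the critical exponent, of the maximal operator $M_E$ formed by averages over spheres in $\mathbb{R}^d$ with radii in a set $E$. Stein \cite{St76} and Bourgain \cite{Bo86} showed that, when all radii are allowed, this operator is bounded on $L^p$ exactly for $p>d/(d-1)$. Seeger, Wainger, and Wright \cite{SWW} found the critical exponent for an arbitrary set of radii. In particular, if $E\subset[1,2]$ has upper Minkowski dimension $\beta$, then $M_E$ is bounded on $L^p$ for $p>1+\beta/(d-1)$ and unbounded for $p<1+\beta/(d-1)$.

The critical exponent itself was studied by Seeger, Tao, and Wright \cite{STW}. Let $E\subset[1,2]$, let $1<p<d/(d-1)$, and write $\mathcal{N}(E,\delta)$ for the least number of closed intervals of length $\delta$ that cover $E$. Testing on a small ball shows that $M_E$ can be of weak type $(p,p)$ only if
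\begin{equation}\label{cover}
\sup_{0<\delta\le 1}\ \delta^{(d-1)(p-1)}\,\mathcal{N}(E,\delta)<\infty .
\end{equation}
Conversely, \eqref{cover} implies restricted weak type $(p,p)$, by an interpolation argument of Bourgain \cite{Bo85}; see also \cite{AHRS}. Seeger, Tao, and Wright proved that \eqref{cover} gives the $L^p$ bound on radial functions. They also proved that it gives the bound on all functions if $E$ satisfies a regularity hypothesis, which covers convex sequences such as $\{1+n^{-\alpha}\}$ but not Cantor sets. They left open whether that hypothesis can be dropped. The survey \cite{RS} describes the surrounding problems.

Obstructions beyond the radial ones are known at the two ends of the range. For $d=p=2$, a Besicovitch set is used in \cite{STW} to disprove restricted weak type. For $p=1$, the lacunary spherical maximal operator has recently been shown not to be of weak type $(1,1)$ \cite{Lac}. To our knowledge, no counterexample was known for any $1<p<d/(d-1)$. Our main result is that, in the plane, \eqref{cover} fails to imply weak type $(p,p)$ for every $4/3<p<2$. The counterexamples are Ahlfors regular Cantor sets, and for $p=3/2$ one of them is the middle-half Cantor set. The failure persists when \eqref{cover} is strengthened by a small power of $\log(1/\delta)$.

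A percolation heuristic and the term ``tournament'' come from work of Hagelstein, Radillo-Murguia, and Stokolos \cite{HRS} on the probabilistic Kakeya-type sets of Bateman and Katz \cite{BK} and Bateman \cite{Ba}. There, a point belongs to the set when it survives to the last level of a tree of depth $N$. It is shown in \cite{HRS} that if sibling intervals of directions are separated, then survival is controlled by a critical Bernoulli percolation and has probability $O(1/N)$. It is also shown that, without separation, percolation can be replaced at a particular point by a \emph{tournament}: exactly one contestant advances in each round, and survival is certain.

In our problem the contestants are circles. A center that survives $N$ rounds has a single circle along which it collects equal contributions from about $N$ different scales. If each scale has unit cost in $\|f\|_p^p$ and the surviving centers have measure $m$, this bounds the weak type constant below by a multiple of $N^{p-1}m$. The percolation value $m\approx 1/N$ is of no use for $p<2$, and a tournament at a single point is of no use either. We arrange a tournament along a segment, and show that moving a distance $h$ off the segment loses only a proportion $O(h^2)$ of the centers in each round. Survival is therefore likely throughout a strip of width $N^{-1/2}$. Since the relevant arcs are all nearly parallel, we gain a second time by placing the mass of $f$ on rectangles instead of discs.

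Two other ingredients are borrowed. The segment is tiled by the classical device of dividing binary digits between two Cantor sets; the directions near such a tiling were used by Bateman and Volberg \cite{BV} to bound from below the Favard length of the four-corner Cantor set. The rectangles are of the familiar Knapp type.

Section \ref{s2} fixes terminology, states the main theorem, and reduces it to two lemmas. These are proved in Section \ref{s3}. Section \ref{s4} treats the middle-half Cantor set and shows that the maximal function of an $L^{3/2}$ function can be infinite almost everywhere. Section \ref{s5} gives two further consequences and lists the cases that remain open.

\section{Terminology and Statement of Main Theorem}\label{s2}

From now on we work in $\mathbb{R}^2$. For $t>0$ and $E\subset(0,\infty)$ we set
$$
A_tf(x)=\frac1{2\pi}\int_0^{2\pi}f\big(x+t(\cos\vartheta,\sin\vartheta)\big)\,d\vartheta,
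\qquad
M_Ef(x)=\sup_{t\in E}A_t|f|(x).
$$
We apply $M_E$ only to nonnegative lower semicontinuous functions. For these, $M_Ef$ is defined everywhere and is lower semicontinuous. We say that $M_E$ is of \emph{weak type $(p,p)$} if there is a constant $C$ such that
\begin{equation}\label{weak}
\lambda^p\,|\{M_Ef\ge\lambda\}|\le C\|f\|_p^p
\end{equation}
for all such $f$ and all $\lambda>0$. By monotone convergence, it is equivalent to require \eqref{weak} for nonnegative continuous functions of compact support. The constants implied by $\lesssim$ and $\approx$ below never depend on $N$, $j$, or $\delta$.

Fix a set $S\subset\{1,2,3,\dots\}$ and a number $1\le a\le3$. Put
$$
s(j)=\#\big(S\cap[1,j]\big),\qquad d_j=a2^{-j},
$$
and define the set of radii
$$
E(S,a)=\Big\{1+\sum_{i\in S}\epsilon_id_i:\ \epsilon_i\in\{0,1\}\Big\}\subset[1,1+a].
$$
This compact set is covered by $2^{s(j)}$ intervals of length $d_j$, and it contains $2^{s(j)}$ points at mutual distance at least $d_j$. Hence
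\begin{equation}\label{count}
2^{s(j)-1}\le\mathcal{N}\big(E(S,a),d_j\big)\le2^{s(j)} .
\end{equation}

\begin{thm}\label{t1}
Let $4/3<p<2$ and $0\le\gamma<(3p-4)/2$. Suppose that, for some $c_0>0$,
\begin{equation}\label{hyp}
2^{s(j)}\ge c_0\,2^{(p-1)j}j^{-\gamma}\qquad\text{for all }j\ge1 .
\end{equation}
Then $M_{E(S,a)}$ is not of weak type $(p,p)$.

In particular, there is a compact set $E\subset[1,2]$ with
$$
\mathcal{N}(E,\delta)\approx\delta^{1-p}\big(\log(2/\delta)\big)^{-\gamma},\qquad 0<\delta\le1,
$$
for which $M_E$ is not of weak type $(p,p)$. When $\gamma=0$, the set $E$ may be taken Ahlfors regular of dimension $p-1$.
\end{thm}

We now describe the tournament. Let $\mathscr{B}_j$ be the set of binary strings $u=u_1\dots u_j$, regarded as the vertices of height $j$ in the binary tree. The root is the empty string $\varnothing$, and the children of $u$ are $u0$ and $u1$. For $i\le j$ we write $u|i=u_1\dots u_i$. To $u\in\mathscr{B}_j$ we attach a radius and a position,
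$$
t(u)=1+\sum_{i\le j,\ i\in S}u_id_i,\qquad c(u)=\sum_{i\le j,\ i\notin S}u_id_i .
$$
Thus $t(u)\in E(S,a)$, and $c$ takes $2^{j-s(j)}$ values on $\mathscr{B}_j$. The assignment is sticky, in the sense that descendants stay close to their ancestors. What we need of this is the inclusion
\begin{equation}\label{sticky}
c(u)+[0,d_j)\subset c(u|i)+[0,d_i),\qquad u\in\mathscr{B}_j,\quad i\le j,
\end{equation}
which holds because $0\le c(u)-c(u|i)\le d_i-d_j$.

For $|h|\le1/4$ and $u\in\mathscr{B}_j$, define
$$
I_h(u)=c(u)+\sqrt{t(u)^2-h^2}+[0,d_j).
$$
The circle with center $(x_1,h)$ and radius $t(u)$ meets the horizontal axis twice, and $x_1\in I_h(u)$ exactly when the left intersection lies in $c(u)+[0,d_j)$. We say that the point $(x_1,h)$ \emph{survives $j$ rounds} if there is a vertex $u\in\mathscr{B}_j$ such that
$$
x_1\in I_h(u|i)\qquad\text{for all }0\le i\le j .
$$
For an integer $N\ge16$, let $X_N$ be the Borel set of points $(x_1,h)$ with $|h|\le N^{-1/2}$ that survive $N$ rounds.

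Our test function is built from the positions $c(u)$. For $N/2<j\le N$, put $\ell_j=2^{-j-2}\sqrt N$ and
$$
R_j=\bigcup_{u\in\mathscr{B}_j}\big(c(u)-d_j,\ c(u)+2d_j\big)\times(-\ell_j,\ell_j).
$$
Each $R_j$ is open, so the function
$$
f_N=\sum_{N/2<j\le N}\ell_j^{-1}\chi_{R_j}
$$
is lower semicontinuous.

\begin{lem}\label{l1}
For every $N\ge16$ we have $X_N\subset[0,4]\times[-1,1]$ and
$$
|X_N|\ge N^{-1/2}.
$$
\end{lem}

\begin{lem}\label{l2}
Let $E=E(S,a)$ and $N\ge16$. Then $M_Ef_N\ge N/(8\pi)$ on $X_N$. Moreover, for $1\le p\le2$,
$$
\|f_N\|_p^p\le288\,N^{(1-p)/2}\sum_{N/2<j\le N}2^{(p-1)j-s(j)} .
$$
\end{lem}

Theorem \ref{t1} follows from these lemmas. Under hypothesis \eqref{hyp}, Lemma \ref{l2} gives $\|f_N\|_p^p\lesssim N^{(3-p)/2+\gamma}$. Together with Lemma \ref{l1}, this yields
\begin{equation}\label{ratio}
\frac{(N/8\pi)^p\,|X_N|}{\|f_N\|_p^p}\ \gtrsim\ \frac{N^{p-1/2}}{N^{(3-p)/2+\gamma}}\ =\ N^{(3p-4)/2-\gamma}.
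\end{equation}
The right side tends to infinity with $N$, while $M_Ef_N\ge N/(8\pi)$ on $X_N$. So \eqref{weak} fails.

For the second assertion of the theorem, take $a=1$ and let
$$
F(z)=(p-1)z-\gamma\log_2(1+z/5),\qquad z\ge0 .
$$
Since $\gamma<1$ and $1/(5\log2)<1/3<p-1<1$, we have $0<F'<1$. The sequence $\lfloor F(j)\rfloor$ therefore starts at $0$ and increases by steps of $0$ or $1$. Let $S$ be the set of $j$ at which it increases. Then $s(j)=\lfloor F(j)\rfloor$, so $2^{s(j)}\approx2^{(p-1)j}j^{-\gamma}$. This gives \eqref{hyp}, and by \eqref{count} it gives the stated covering numbers for $E=E(S,1)$.

Finally, let $\gamma=0$ and choose the digits $\epsilon_i$ by independent fair coin tosses. The resulting measure on $E$ assigns mass $\approx2^{-s(j)}\approx2^{-(p-1)j}$ to each interval of length $2^{-j}$ centered in $E$. Hence $E$ is Ahlfors regular of dimension $p-1$.

\section{Proofs of Lemmas \ref{l1} and \ref{l2}}\label{s3}

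\begin{proof}[Proof of Lemma \ref{l1}]
Fix $h$ with $|h|\le N^{-1/2}\le1/4$, and put $g(t)=\sqrt{t^2-h^2}$. For $t\ge1$,
\begin{equation}\label{deriv}
1\le g'(t)=\Big(1-\frac{h^2}{t^2}\Big)^{-1/2}\le(1-h^2)^{-1/2}\le1+h^2 .
\end{equation}
Let $W_j$ be the set of $x_1$ for which $(x_1,h)$ survives $j$ rounds. These sets decrease as $j$ increases, and
$$
W_0=I_h(\varnothing)=[g(1),g(1)+a)\subset[0,4].
$$
This proves the first assertion.

We examine a single round. Let $u\in\mathscr{B}_j$, write $d=d_{j+1}$, and let $\alpha$ be the left endpoint of $I_h(u)$. Then
$$
I_h(u)=[\alpha,\alpha+2d),\qquad I_h(u0)=[\alpha,\alpha+d),\qquad I_h(u1)=[\alpha+\Delta,\alpha+\Delta+d),
$$
where
$$
\Delta=\begin{cases}d,&j+1\notin S,\\ g(t(u)+d)-g(t(u)),&j+1\in S.\end{cases}
$$
By \eqref{deriv}, in both cases $d\le\Delta\le(1+h^2)d$.

The intervals of the two children are therefore disjoint, so at most one child advances. When $h=0$ they partition $I_h(u)$, and exactly one child advances. For general $h$, the inequality $\Delta+d\ge2d$ shows that
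$$
I_h(u)\setminus\big(I_h(u0)\cup I_h(u1)\big)\subset[\alpha+d,\ \alpha+\Delta),
$$
and the interval on the right has length at most $h^2d_{j+1}$.

Every point of $W_j\setminus W_{j+1}$ belongs to such an interval for some $u\in\mathscr{B}_j$. Consequently
$$
|W_j\setminus W_{j+1}|\le2^jh^2d_{j+1}=\frac{ah^2}{2}.
$$
Summing over $0\le j<N$, we obtain
$$
|W_N|\ge a\Big(1-\frac{Nh^2}{2}\Big)\ge\frac12 .
$$
Integration over $|h|\le N^{-1/2}$ gives $|X_N|\ge N^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Let $x=(x_1,h)\in X_N$. Choose $u\in\mathscr{B}_N$ with $x_1\in I_h(u)$, and put $t=t(u)\in E$. We show that this one radius serves for every term of $f_N$.

The left half of the circle with center $x$ and radius $t$ consists of the points $(\psi(w),w)$, where
$$
\psi(w)=x_1-\sqrt{t^2-(w-h)^2},\qquad |w-h|\le t .
$$
Since $x_1\in I_h(u)$, we have $\psi(0)\in c(u)+[0,d_N)$. By \eqref{sticky},
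\begin{equation}\label{hit}
\psi(0)\in c(u|j)+[0,d_j)\qquad\text{for all }j\le N .
\end{equation}

Fix $N/2<j\le N$. Since $N\le2^{N/2+2}$, we have $\ell_j\le N^{-1/2}$. For $|w|<\ell_j$ it follows that $|w-h|\le2N^{-1/2}\le1/2$. As $t\ge1$,
$$
|\psi'(w)|=\frac{|w-h|}{\sqrt{t^2-(w-h)^2}}\le2|w-h|\le4N^{-1/2}.
$$
Therefore
$$
|\psi(w)-\psi(0)|<4N^{-1/2}\ell_j=2^{-j}\le d_j\qquad\text{for }|w|<\ell_j .
$$
In view of \eqref{hit}, the arc $\{(\psi(w),w):|w|<\ell_j\}$ lies in $R_j$. This arc has length at least $2\ell_j$, and the whole circle has length $2\pi t\le8\pi$. Thus
$$
A_t\big(\ell_j^{-1}\chi_{R_j}\big)(x)\ge\frac1{4\pi}.
$$
There are at least $N/2$ values of $j$, so $A_tf_N(x)\ge N/(8\pi)$.

It remains to estimate the norm. The set $R_j$ is a union of $2^{j-s(j)}$ rectangles with sides $3d_j$ and $2\ell_j$. Since $a\le3$,
\begin{equation}\label{area}
|R_j|\le18\cdot2^{-s(j)}\ell_j .
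\end{equation}
The coefficients $\ell_j^{-1}$ double when $j$ increases by one, and so
\begin{equation}\label{max}
f_N\le2\max_{N/2<j\le N}\ell_j^{-1}\chi_{R_j}.
\end{equation}
Combining \eqref{area} and \eqref{max}, we find that
\begin{align*}
\|f_N\|_p^p&\le18\cdot2^p\sum_{N/2<j\le N}\ell_j^{1-p}\,2^{-s(j)}\\
&=18\cdot2^p\,4^{p-1}N^{(1-p)/2}\sum_{N/2<j\le N}2^{(p-1)j-s(j)} .
\end{align*}
For $p\le2$ the numerical factor is at most $288$.
\end{proof}

\section{An example}\label{s4}

Start with $[1,2]$ and repeatedly remove the open middle half of each remaining interval. The result is the Cantor set
$$
E_{1/4}=\Big\{1+\sum_{i\ge1}3\epsilon_i4^{-i}:\ \epsilon_i\in\{0,1\}\Big\}.
$$
It is $E(S,3)$ with $S$ the set of positive even integers. Here $s(j)=\lfloor j/2\rfloor$, so $E_{1/4}$ satisfies both \eqref{cover} and \eqref{hyp} with $p=3/2$ and $\gamma=0$. Its maximal operator is bounded on $L^p$ for $p>3/2$ and is of restricted weak type $(3/2,3/2)$. By Theorem \ref{t1}, it is not of weak type $(3/2,3/2)$.

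The failure can be seen almost everywhere on a single function. The argument is the standard one by random translations, as in Stein \cite{St61} and Sawyer \cite{Saw}.

\begin{thm}\label{t2}
Let $p$, $\gamma$, and $E=E(S,a)$ satisfy the hypotheses of Theorem \ref{t1}; for instance, let $p=3/2$ and $E=E_{1/4}$. Let $(r_n)$ be any sequence in $(0,1]$. Then there is a nonnegative lower semicontinuous function $f\in L^p(\mathbb{R}^2)$ such that
$$
\lim_{n\to\infty}M_{r_nE}f(x)=\infty\qquad\text{for almost every }x .
$$
\end{thm}

\begin{proof}
Write $B_r$ for the disc of radius $r$ centered at the origin. Given $n\ge1$, use \eqref{ratio} to choose $N$ so large that $g=(8\pi n/N)f_N$ satisfies $\|g\|_p^p\le2^{-n}|X_N|$. Put $g_n(y)=g(y/r_n)$ and $Y_n=r_nX_N$. By Lemmas \ref{l1} and \ref{l2},
$$
Y_n\subset B_5,\qquad M_{r_nE}\,g_n\ge n\ \text{ on }Y_n,\qquad\|g_n\|_p^p\le2^{-n}|Y_n| .
$$

Let $m_n=\lceil n|B_{n+5}|/|Y_n|\rceil$, and choose points $z_{n,1},\dots,z_{n,m_n}$ independently and uniformly in $B_{n+5}$. If $x\in B_n$, then $x-Y_n\subset B_{n+5}$. The probability that $x$ lies in none of the sets $z_{n,i}+Y_n$ is therefore
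$$
\Big(1-\frac{|Y_n|}{|B_{n+5}|}\Big)^{m_n}\le e^{-n}.
$$
By Fubini's theorem we may fix the points so that these sets cover $B_n$ apart from a set of measure at most $\pi n^2e^{-n}$.

Define $f(y)=\sup_{n,i}g_n(y-z_{n,i})$. This function is lower semicontinuous, and
$$
\|f\|_p^p\le\sum_{n\ge1}m_n\|g_n\|_p^p\le\sum_{n\ge1}2^{1-n}\,n\,|B_{n+5}|<\infty .
$$
By the Borel--Cantelli lemma, almost every $x$ lies in $\bigcup_i(z_{n,i}+Y_n)$ for all sufficiently large $n$. For such $x$ and $n$ we have $M_{r_nE}f(x)\ge n$.
\end{proof}

With $r_n=1$, we obtain a function $f\in L^{3/2}(\mathbb{R}^2)$ for which $M_{E_{1/4}}f=\infty$ almost everywhere. With $r_n=2^{-n}$, we obtain a function in $L^{3/2}(\mathbb{R}^2)$ whose circular means diverge almost everywhere as $t\to0$ through $\bigcup_n2^{-n}E_{1/4}$. For functions in $L^p$ with $p>3/2$, the same means converge almost everywhere by \cite{SWW}.

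\section{Concluding remarks}\label{s5}

No condition on the order of magnitude of $\mathcal{N}(E,\delta)$ can characterize weak type $(p,p)$ in the plane when $4/3<p<2$. Indeed, let $E'=\{1+n^{-\alpha}:n\ge1\}$ with $1/(1+\alpha)=p-1$. Then $\mathcal{N}(E',\delta)\approx\delta^{1-p}$, and $M_{E'}$ is of weak type $(p,p)$ by \cite{STW}. The set in Theorem \ref{t1} with $\gamma=0$ has comparable covering numbers at every scale, and its maximal operator is not of weak type $(p,p)$.

The construction also limits how far the restricted weak type inequality can be improved, throughout the range $1<p<2$. Take $s(j)=\lfloor(p-1)j\rfloor$. By \eqref{area} we have $|R_j|\lesssim N^{1/2}2^{-pj}$. By \eqref{max}, the set $\{f_N>\lambda\}$ is contained in the union of those $R_j$ with $2^j>\lambda\sqrt N/8$. Hence
$$
\lambda\,|\{f_N>\lambda\}|^{1/p}\lesssim N^{(1-p)/(2p)}\min\big(1,\ \lambda\sqrt N\,2^{-N/2}\big),
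$$
and the left side vanishes for $\lambda\ge2^{N+3}/\sqrt N$. It follows that
$$
\|f_N\|_{L^{p,q}}\lesssim N^{1/q+(1-p)/(2p)},\qquad\text{whereas}\qquad\|M_Ef_N\|_{L^{p,\infty}}\gtrsim N^{1-1/(2p)} .
$$
So $M_E$ does not map $L^{p,q}$ to $L^{p,\infty}$ for any $q>2p/(3p-2)$. This threshold is smaller than $p$ exactly when $p>4/3$, and it tends to $1$ as $p\to2$.

Theorem \ref{t1} shows that the regularity hypothesis of \cite{STW} cannot be dropped in general, but it does not decide every exponent and dimension. We do not know whether \eqref{cover} is sufficient in the plane for $1<p\le4/3$. We also do not know whether it is sufficient in dimension $d\ge3$. There the analogous construction gives the exponent $p-1-(d-1)(2-p)/2$ in \eqref{ratio} when $\gamma=0$. This is positive only for $p>2d/(d+1)$, which lies outside the range $p<d/(d-1)$.

Finally, the tournament depends on arithmetic as well as on size, since it requires the radii to tile an interval together with a second Cantor set. Our argument therefore does not apply to the middle-third Cantor set in $[1,2]$. Is its circular maximal operator of weak type $(p,p)$ for $p=1+\log2/\log3$?

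\end{document}
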